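\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\title{Tournaments that Allow Orthogonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament is orthogonal if there is a real orthogonal matrix whose $(i,j)$ entry is nonzero exactly when $i\to j$ is an arc. The $3$-cycle is orthogonal, and Lundgren, Reid, Severini and Stewart asked whether any other tournament is. They ruled out further examples on at most $10$ vertices, and a count of dimensions predicts that there are none at all. This paper answers their question. An orthogonal tournament of order $n$ exists for every $n\geq 21$, and the bound $21$ is exact for tournaments made of three nontrivial parts that beat one another cyclically. Every tournament of order $t\geq 2$ lies inside an orthogonal tournament of order $13t+1$, and infinitely many orthogonal tournaments are vertex transitive.\\

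\noindent{\bf Keywords} orthogonal matrix, zero pattern, tournament, partial isometry, quadrangularity.\\

\noindent{\bf AMS subject classification} 05C50, 05C20, 15B10.
\end{abstract}

\section{Introduction}

The \emph{digraph} of a real $n\times n$ matrix $M=[m_{ij}]$ has vertices $1,\ldots,n$ and an arc $i\to j$ whenever $m_{ij}\neq0$. We also say that this digraph \emph{supports} $M$. The problem of describing the digraphs that support orthogonal matrices goes back to Fiedler; see \cite{BBS,HS,SS} for its history. The digraph of $M$ is a tournament when the diagonal of $M$ is zero and exactly one of $m_{ij}$, $m_{ji}$ is nonzero for all $i\neq j$. We call a tournament \emph{orthogonal} if it supports an orthogonal matrix.

The $3$-cycle supports a permutation matrix. Lundgren, Reid, Severini and Stewart \cite{LRSS} posed the problem of whether any other tournament is orthogonal (see also \cite{LSS}). They studied the necessary condition of \emph{quadrangularity}, which says that no two vertices have exactly one common out-neighbor or exactly one common in-neighbor. Almost all tournaments satisfy it, yet Theorem 4.1 of \cite{LRSS} shows that the $3$-cycle is the only orthogonal tournament with at most $10$ vertices. Hall and Severini \cite{HS} restated the problem as open, for unitary matrices as well, and gave a reason to expect a negative answer: the orthogonal group has dimension $n(n-1)/2$, while a tournament prescribes $n(n+1)/2$ zeros. We know of no earlier example other than the $3$-cycle.

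Our main theorem (Theorem \ref{Main}) gives orthogonal tournaments of every order $n\geq21$. The method resembles a construction in the classification by Barrett, Fallat, Furst, Nasserasr, Rooney and Tait \cite{BFFNRT} of the $4$-regular graphs that allow a symmetric orthogonal matrix. Their one infinite family, the closed candles, is realized by placing rank one blocks around a cycle so that consecutive blocks have product zero (\cite[Lemma 2.3]{BFFNRT}, where the matrices are attributed to Shader). In such an arrangement low rank makes many orthogonality relations hold at once, so the dimension count does not apply. We use a similar arrangement, with partial isometries on the diagonal that carry the arcs inside each block. The exclusions in \cite{BFFNRT} rest on the fact that nonadjacent vertices cannot be joined by a unique path of length $2$, and a version of this fact gives our lower bound.

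All matrices in this paper are real.

\subsection{Preliminaries}

We write $\bullet$ for the tournament with one vertex. The tournament $T_1\Rightarrow T_2$ is formed from disjoint copies of $T_1$ and $T_2$ by directing every arc between them towards $T_2$. The tournament $\Delta(T_1,T_2,T_3)$ is formed from three disjoint tournaments by adding all arcs from $T_i$ to $T_{i+1}$, with indices modulo $3$. Replacing each vertex of a tournament $R$ by a copy of $T$ gives the lexicographic product $R[T]$.

The circulant tournament $R_{2k+1}$ has vertex set $\mathbb{Z}/(2k+1)\mathbb{Z}$ and arcs $i\to i+j$ for $1\leq j\leq k$. Thus $R_3$ is the $3$-cycle, and $R_5$ is the only regular tournament of order $5$. The only tournament of order $4$ without a source or a sink is $S_4$, which has arcs $12,13,23,24,34,41$. A matrix or vector is \emph{nowhere zero} if all of its entries are nonzero.

For $r\geq1$, an \emph{$r$-extension} of a tournament $T$ is an orthogonal matrix
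\begin{equation}\label{Ext}
W=\begin{bmatrix}A&B\\ C&D\end{bmatrix}
\end{equation}
in which $T$ supports $A$, the block $D$ is $r\times r$, no row of $B$ is zero, and no column of $C$ is zero. If $Q$ is orthogonal, then replacing $C,D$ by $QC,QD$ gives another $r$-extension. We call this \emph{rotating} $W$ by $Q$. Extensions are supplied by the standard dilation of a contraction.

\begin{lemma}\label{Dilation}
Suppose $T$ supports a matrix $A$ whose rows and columns all have length less than $1$. Suppose that $d\leq r$ of the singular values of $A$, say $s_1,\ldots,s_d$, are less than $1$, and the rest equal $1$. Then $T$ has an $r$-extension with $D=\diag(-s_1,\ldots,-s_d,1,\ldots,1)$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $A=\sum_l s_lu_lv_l^T$, and put $c_l=\sqrt{1-s_l^2}$. For $l\leq d$, let column $l$ of $B$ be $c_lu_l$ and let row $l$ of $C$ be $c_lv_l^T$. Let the other columns of $B$ and rows of $C$ be zero. With respect to the singular vectors, $W$ is a direct sum of an identity matrix and the blocks $\left[\begin{smallmatrix}s_l&c_l\\ c_l&-s_l\end{smallmatrix}\right]$, so it is orthogonal. The condition on lengths shows that $B$ has no zero row and $C$ has no zero column.
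\end{proof}

We call $T$ an \emph{$r$-link} if it supports a matrix $A$ such that
\begin{equation}\label{Link}
\text{all singular values are $0$ or $1$, the nullity is $r$, and no row or column has length $1$.}
\end{equation}
Equivalently, $T$ has an $r$-extension with $D=O$. One direction is Lemma \ref{Dilation}. For the other, $D=O$ gives $B^TB=I_r$, so $AA^T=I-BB^T$ is a projection of nullity $r$. For example, $\bullet$ is a $1$-link.

The next lemma is used to keep entries from vanishing by accident.

\begin{lemma}\label{Generic}
Consider finitely many functions of $Q\in SO(r)$, each of one of the forms
\begin{enumerate}[(i)]
\item $xQy^T$; or,
\item $xQZQ^Ty^T$, where $r\geq3$ and $Z$ is symmetric but not scalar.
\end{enumerate}
Here $x$ and $y$ are nonzero row vectors that may depend on the function. Then some $Q$ makes all of the functions nonzero.
\end{lemma}

\begin{proof}
The functions are analytic and $SO(r)$ is connected, so it is enough that none vanishes identically. This is clear for (i). A function of type (ii) equals $\tr(QZQ^TH)$, where $H=(x^Ty+y^Tx)/2$. The matrix $H$ is nonzero and has rank at most $2$, so it is not scalar. After changing bases we may take $Z$ and $H$ to be diagonal, with $z_{11}\neq z_{22}$ and $h_{11}\neq h_{22}$. The values at $Q=I$ and at the quarter turn in the first two coordinates then differ by $(z_{11}-z_{22})(h_{11}-h_{22})\neq0$.
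\end{proof}

\section{Certain Tournaments that Allow Orthogonal Matrices}

We begin by arranging three links around a cycle, in the manner of a closed candle.

\begin{lemma}\label{Cycle}
The tournament $\Delta(T_1,T_2,T_3)$ is orthogonal if and only if there is an $r\geq1$ such that $T_1$, $T_2$ and $T_3$ are all $r$-links.
\end{lemma}

\begin{proof}
The matrices supported by $\Delta(T_1,T_2,T_3)$ are those of the form
\[
U=\begin{bmatrix}A_1&E_1&O\\ O&A_2&E_2\\ E_3&O&A_3\end{bmatrix},
\]
where $T_i$ supports $A_i$ and each $E_i$ is nowhere zero.

Suppose each $T_i$ has an $r$-extension with blocks $A_i,B_i,C_i,O$. Then
\[
A_iA_i^T+B_iB_i^T=I,\qquad C_iC_i^T=I,\qquad C_iA_i^T=O.
\]
By Lemma \ref{Generic} we may rotate the extensions so that each $E_i=B_iC_{i+1}$ is nowhere zero. The diagonal blocks of $UU^T$ are $A_iA_i^T+B_iC_{i+1}C_{i+1}^TB_i^T=I$. The other blocks are $B_iC_{i+1}A_{i+1}^T=O$ and their transposes. Hence $U$ is orthogonal.

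Conversely, if $U$ is orthogonal, then
\[
A_iA_i^T+E_iE_i^T=I,\qquad A_{i+1}^TA_{i+1}+E_i^TE_i=I,\qquad A_i^TE_i=O.
\]
The first and third equations give $A_i^TA_iA_i^T=A_i^T$, so the singular values of $A_i$ are $0$ or $1$. The first two now show that $A_i$ and $A_{i+1}$ both have nullity $\rank E_i\geq1$. Since the $E_i$ are nowhere zero, no row or column of any $A_i$ has length $1$.
\end{proof}

Taking $T_1=T_2=T_3=\bullet$ recovers the $3$-cycle. Most of the work in our main theorem lies in finding other links.

\begin{theorem}\label{Main}
Orthogonal tournaments exist as follows.
\begin{enumerate}[(1)]
\item For every $n\geq21$ there is an orthogonal tournament of order $n$. More precisely, there is one of the form $\Delta(T_1,T_2,T_3)$, with each $T_i$ of order at least $2$, if and only if $n\geq21$.
\item If $T$ is a tournament of order $t\geq2$ and $n\geq13t+1$, then $T$ is a subtournament of an orthogonal tournament of order $n$.
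\item If $r\geq5$ and $r\equiv1\pmod 4$, then the vertex transitive tournament $R_{2r+1}[R_r]$ is orthogonal.
\end{enumerate}
\end{theorem}

\noindent\emph{Notes:} The example of order $21$ is $\Delta(L_7,L_7,L_7)$, where $L_7=\bullet\Rightarrow\Delta(R_3,\bullet,\bullet)\Rightarrow\bullet$. The lower bound in item (1) applies only to tournaments of the stated form. We do not decide whether orthogonal tournaments of orders $11$ through $20$ exist.\\

Section \ref{Small} proves the lower bound in item (1). Sections \ref{Sporadic} and \ref{Large} construct the links needed for items (1) and (2), and Section \ref{Transitive} proves item (3).

\section{Proof of Theorem \ref{Main} for Tournaments of Small Order}\label{Small}

Let $T$ be an $r$-link of order $m$, and let $A=[a_{ij}]$ satisfy \eqref{Link}. The projection $I-AA^T$ has rank $r$ and no zero on its diagonal, so it is the Gram matrix of nonzero vectors $x_1,\ldots,x_m\in\RR^r$. The following is our version of the unique path condition \cite[Lemma 1.1]{BFFNRT}.

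\begin{lemma}\label{Paths}
No vertex of $T$ has in-degree $1$ or out-degree $1$. If distinct vertices $i$ and $j$ have no common out-neighbor, then $x_i\perp x_j$. If they have exactly one, say $k$, then $x_i\cdot x_j=-a_{ik}a_{jk}\neq0$.
\end{lemma}

\begin{proof}
If $j$ is the only out-neighbor of some vertex, then every null vector of $A$ vanishes at $j$. As $I-A^TA$ is the projection onto the null space, column $j$ has length $1$, which is not allowed. In-degrees are handled by transposing. The other statements are read from the $(i,j)$ entry of $I-AA^T$.
\end{proof}

\begin{lemma}\label{Seven}
An $r$-link with $r\geq2$ has at least $7$ vertices.
\end{lemma}

\begin{proof}
Suppose $m\leq6$. Note that $m\geq r\geq2$, and that reversing all arcs of an $r$-link gives an $r$-link.\\

\noindent\emph{Case 1: $T$ has a sink or a source.}

After reversing, we may assume that there is a sink $q$. Let $T'$ be obtained by deleting $q$, together with the source if there is one. If there is a source, then by Lemma \ref{Paths} the tournament $T'$ is nonempty and has no source or sink. It is therefore $R_3$ or $S_4$, and every matrix it supports is invertible. If there is no source, then every in-degree in $T'$ is at least $2$, so $T'=R_5$. Every matrix supported by $R_5$ has an invertible triangular submatrix of order $4$. In each situation $\rank A\geq m-2$, so $r=2$.

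Row $q$ of $A$ is zero, so the vectors $x_i$ with $i\neq q$ are orthogonal to $x_q$ and lie on one line. There is an odd cyclic sequence of vertices of $T'$ in which consecutive vertices have $q$ as their only common out-neighbor. In $R_3$ take all three vertices, in $S_4$ take $1,3,4$, and in $R_5$ take $0,2,4,1,3$. The product of the numbers $x_i\cdot x_j$ over consecutive pairs is positive, because the vectors are collinear. By Lemma \ref{Paths} it equals $-\prod a_{iq}^2$, a contradiction.\\

\noindent\emph{Case 2: $T$ has no sink and no source.}

All in-degrees and out-degrees are at least $2$, so $m\geq 5$. If $m=5$, then $T=R_5$ and $r\leq1$. Thus $m=6$. The vertices split into a set $K=\{a,b,c\}$ of out-degree $2$ and a set $K'=\{d,e,f\}$ of in-degree $2$. These degrees determine how many arcs each vertex of $K$ sends to $K'$, and how many each vertex of $K'$ receives from $K$. Up to reversal there are three possibilities.

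Suppose $K$ and $K'$ are both $3$-cycles. Then the arcs from $K$ to $K'$ form a matching, so the out-neighborhoods of $a,b,c$ partition the vertices into pairs. Row $d$ has three nonzero entries and is not a combination of rows $a,b,c$. Hence $r=2$, although $x_a,x_b,x_c$ are pairwise orthogonal. This is impossible.

Suppose $K$ is a $3$-cycle and $K'$ is transitive. The vertices can be labeled so that
\[
a\to\{b,d\},\qquad b\to\{c,d\},\qquad c\to\{a,e\},\qquad d\to\{c,e,f\}.
\]
These four rows are independent, so $r=2$. From $x_d\perp x_a\perp x_c\perp x_b$ we get $x_d\perp x_b$. But $d$ and $b$ have exactly one common out-neighbor.

Suppose $K$ and $K'$ are both transitive. The vertices can be labeled so that
\[
a\to\{b,c\},\qquad b\to\{c,d\},\qquad c\to\{d,e\},\qquad d\to\{a,e,f\},\qquad e\to\{a,b,f\}.
\]
The first four rows are independent, so $r=2$. Now $x_a\perp x_c\perp x_e\perp x_b\perp x_d\perp x_a$, which cannot happen for nonzero vectors in the plane.
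\end{proof}

Suppose that $\Delta(T_1,T_2,T_3)$ is orthogonal of order $n$, and that each $T_i$ has at least two vertices. By Lemma \ref{Cycle} the $T_i$ are $r$-links for a common $r$. If $r\geq2$, then $n\geq21$ by Lemma \ref{Seven}. If $r=1$, then each $\Delta(T_i,\bullet,\bullet)$ is orthogonal and is not the $3$-cycle. It has at least $11$ vertices by \cite[Theorem 4.1]{LRSS}, so $n\geq27$. This proves the lower bound in item (1).

\section{Sporadic Links and Theorem \ref{Main}}\label{Sporadic}

The general construction in Section \ref{Large} gives $3$-links of every order from $9$ on. Here we supply orders $7$ and $8$. The numbers below were obtained from the classical solution of the inverse eigenvalue problem for a bordered diagonal matrix \cite{BG}, but the proof checks them directly.

\begin{lemma}\label{SporadicLinks}
The tournaments
\[
L_7=\bullet\Rightarrow\Delta(R_3,\bullet,\bullet)\Rightarrow\bullet
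\qquad\text{and}\qquad
L_8=\bullet\Rightarrow\Delta(S_4,\bullet,\bullet)\Rightarrow\bullet
\]
are $3$-links.
\end{lemma}

\begin{proof}
Let $S$ be $R_3$ or $S_4$. We use a symmetric matrix $Y$ that is supported by $S$ after its rows and columns are suitably ordered. It has orthonormal eigenvectors $w_1,w_2,w_3$ with eigenvalues $-\frac12,\frac14,\frac34$, and any further eigenvalue is $1$. Put
\[
f_1=\sqrt{2/5},\qquad f_2=\sqrt{5/32},\qquad f_3=\sqrt{21/160},
\]
\[
f=f_1w_1+f_2w_2+f_3w_3,\qquad g=f_1w_1+4f_2w_2-4f_3w_3.
\]
We first specify $Y$ and check that $f$ and $g$ are nowhere zero.\\

\noindent $L_7$: Take $Y=\diag(-\frac12,\frac14,\frac34)$, and let $w_1,w_2,w_3$ be the standard basis. The claims are immediate.\\

\noindent $L_8$: Order the rows of $S_4$ as $2,1,3,4$ and its columns as $3,4,2,1$. Take
\begin{equation}\label{Y}
Y=\begin{bmatrix}
3/4&\sqrt{5/24}&0&0\\
\sqrt{5/24}&0&\sqrt{1/6}&0\\
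0&\sqrt{1/6}&0&0\\
0&0&0&3/4
\end{bmatrix},\qquad
\begin{aligned}
w_1&=(\sqrt2,-\sqrt{15},\sqrt{10},0)^T/\sqrt{27},\\
w_2&=(-\sqrt5,\sqrt6,4,0)^T/\sqrt{27},\\
w_3&=(0,0,0,1)^T.
\end{aligned}
\end{equation}
The fourth eigenvalue is $1$, as the trace shows. We have
\[
\sqrt{27}f_1w_1=\left(2/\sqrt5,\,-\sqrt6,\,2,\,0\right)^T,\qquad
\sqrt{27}f_2w_2=\left(-5/\sqrt{32},\,\sqrt{15}/4,\,\sqrt{5/2},\,0\right)^T,
\]
so no coordinate of $f$ or $g$ vanishes.\\

The rest of the proof is the same for both tournaments. Let
\[
N=\begin{bmatrix}Y&f\\ f^T&0\end{bmatrix}.
\]
On the span of $w_1,w_2,w_3$ and the last coordinate vector, $N$ has characteristic polynomial
\[
x(x+\tfrac12)(x-\tfrac14)(x-\tfrac34)-\left(\tfrac{11}{16}x^2-\tfrac{13}{32}x\right)=x(x-\tfrac12)(x^2-1).
\]
The vector $u=(g^T,1)^T/\sqrt6$ is a nowhere zero unit eigenvector of $N$ for $\frac12$. Now let
\[
M=\begin{bmatrix}
N&0&u/\sqrt2\\
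0&-1/4&\sqrt5/4\\
u^T/\sqrt2&\sqrt5/4&-1/4
\end{bmatrix}.
\]
On the span of $u$ and the last two coordinate vectors, $M$ acts as
\[
\begin{bmatrix}
1/2&0&1/\sqrt2\\
0&-1/4&\sqrt5/4\\
1/\sqrt2&\sqrt5/4&-1/4
\end{bmatrix},
\]
which has characteristic polynomial $x^3-x$ and null vector $(-\sqrt2,\sqrt5,1)^T$. On the orthogonal complement, $M$ acts as $N$ does. Thus all eigenvalues of $M$ lie in $\{0,\pm1\}$, and $M$ has nullity $2$. The null vector $(-\sqrt2u^T,\sqrt5,1)^T$ is nowhere zero, so no row or column of $M$ has length $1$.

Let $p$ be the source and $q$ the sink of the tournament, and name the other two single vertices so that $S\to a\to b\to S$. Index the rows of $M$ by $S,b,a,p$ and its columns by $S,a,b,q$. The nonzero entries of $M$ are then exactly the arcs. Adding a zero row for $q$ and a zero column for $p$ gives a matrix that satisfies \eqref{Link} with $r=3$.
\end{proof}

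\section{Proof of Theorem \ref{Main} for Tournaments of Large Order}\label{Large}

Fix $r\geq3$. We build $r$-links from left to right, lowering the rank of the block $D$ in \eqref{Ext} one step at a time. The tool is the series connection of lossless systems (see, for example, \cite{DV}). If $W_1$ and $W_2$ are $r$-extensions of $T_1$ and $T_2$, then
\begin{equation}\label{Series}
\begin{bmatrix}A_1&O&B_1\\ O&I&O\\ C_1&O&D_1\end{bmatrix}
\begin{bmatrix}I&O&O\\ O&A_2&B_2\\ O&C_2&D_2\end{bmatrix}
=
\begin{bmatrix}A_1&B_1C_2&B_1D_2\\ O&A_2&B_2\\ C_1&D_1C_2&D_1D_2\end{bmatrix}
\end{equation}
is orthogonal. It is an $r$-extension of $T_1\Rightarrow T_2$ provided that $B_1C_2$ is nowhere zero, $B_1D_2$ has no zero row, and $D_1C_2$ has no zero column.

Given an $r$-extension, let $V$ be the row space of $D$, and call $\dim V$ the \emph{level} of the extension. The extension is \emph{separated} if no row of $B$ lies in $V$. It is \emph{ready} if, in addition, no row of $B$ is orthogonal to $V$. For a unit column vector $c\in\RR^r$, the matrix
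\begin{equation}\label{Vertex}
\begin{bmatrix}0&c^T\\ c&I-cc^T\end{bmatrix}
\end{equation}
is a separated $r$-extension of $\bullet$ of level $r-1$.

\begin{lemma}\label{Lower}
If $T$ has a ready $r$-extension of level $k\geq1$, then $T\Rightarrow\bullet$ has a separated $r$-extension of level $k-1$.
\end{lemma}

\begin{proof}
Let $W_1$ be the given extension, and let $V_1$ be the row space of $D_1$. Each row of $B_1$ is orthogonal to only a proper subspace of $V_1$. We can therefore choose a unit vector $c^T\in V_1$ with $B_1c$ nowhere zero. Apply \eqref{Series} with \eqref{Vertex} as $W_2$. The column $D_1c$ is nonzero because $c^T\in V_1$.

The new corner $D_1(I-cc^T)$ has row space $V=V_1\cap c^\perp$, of dimension $k-1$. A row $x$ of $B_1$ becomes $x-(xc)c^T$, which is not in $V_1$ since $x$ is not. In particular, it is nonzero. The new row $c^T$ is not in $V$.
\end{proof}

The extension just constructed is not ready, since its last row $c^T$ is orthogonal to $V$. A second operation restores readiness. Call a tournament an \emph{$r$-mixer} if it has an $r$-extension in which $D$ is invertible and $DD^T$ is not scalar.

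\begin{lemma}\label{Mixers}
The tournament $S_4$ is an $r$-mixer, and so is every tournament of order at most $r$ that has a Hamilton cycle.
\end{lemma}

\begin{proof}
The matrix $Y$ in \eqref{Y} has singular values $1,\frac34,\frac12,\frac14$, and its rows and columns have length less than $1$. For the second statement, give the arcs of a Hamilton cycle distinct weights in $(0,1)$, and give all other arcs a small weight $\varepsilon>0$. For small $\varepsilon$ the singular values are distinct and lie in $(0,1)$. In both cases Lemma \ref{Dilation} gives the required extension.
\end{proof}

\begin{lemma}\label{Mix}
Suppose $T$ has a separated $r$-extension of level $k$, where $1\leq k\leq r-1$, and $S$ is an $r$-mixer. Then $T\Rightarrow S$ has a ready $r$-extension of level $k$.
\end{lemma}

\begin{proof}
Let $W_1$ and $W_2$ be the extensions of $T$ and $S$, and let $V_1$ be the row space of $D_1$. Fix nonzero row vectors $d\in V_1$ and $e\perp V_1$. By Lemma \ref{Generic}, there is $Q\in SO(r)$ such that the five numbers
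\[
xQz,\qquad dQz,\qquad xQD_2D_2^TQ^Td^T,\qquad dQD_2y^T,\qquad eQ(yD_2^{-1})^T
\]
are nonzero for every row $x$ of $B_1$, every row $y$ of $B_2$, and every column $z$ of $C_2$.

Rotate $W_2$ by $Q$ and apply \eqref{Series}. The first two numbers show that $B_1QC_2$ is nowhere zero and that $D_1QC_2$ has no zero column. The new corner has row space $V=V_1QD_2$, of dimension $k$. A row $x$ of $B_1$ becomes $xQD_2$. This is not in $V$ because $QD_2$ is invertible, and the third number shows that it is not orthogonal to $dQD_2\in V$. The fourth number shows that a row $y$ of $B_2$ is not orthogonal to $V$. The fifth shows that $yD_2^{-1}Q^T\notin V_1$, that is, $y\notin V$.
\end{proof}

\begin{lemma}\label{Chain}
For $1\leq i\leq r-1$, let $X_i$ be an $r$-mixer, or several $r$-mixers joined by $\Rightarrow$. Then
\[
\bullet\Rightarrow X_1\Rightarrow\bullet\Rightarrow X_2\Rightarrow\cdots\Rightarrow\bullet\Rightarrow X_{r-1}\Rightarrow\bullet
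\]
is an $r$-link. In particular, there is an $r$-link of every order $m\geq4r-3$.
\end{lemma}

\begin{proof}
Start with \eqref{Vertex}, which has level $r-1$. Apply Lemma \ref{Mix} at each mixer and Lemma \ref{Lower} at each of the remaining $r-1$ single vertices. The final extension has level $0$, so its corner is $O$.

For the last statement, write $m-r=3h+j$ with $h\geq r-1$ and $0\leq j\leq2$. Since $j\leq h$, we may take $j$ copies of $S_4$ and $h-j$ copies of $R_3$ and divide them into $r-1$ nonempty groups.
\end{proof}

\begin{proof}[Proof of items (1) and (2) of Theorem \ref{Main}]
By Lemmas \ref{SporadicLinks} and \ref{Chain}, there is a $3$-link of every order $m\geq7$. Given $n\geq21$, let $L$ be a $3$-link of order $n-14$. Then $\Delta(L_7,L_7,L)$ is orthogonal by Lemma \ref{Cycle}. Together with Section \ref{Small}, this proves item (1).

For item (2), let $r=t+1$. Every tournament has a Hamilton path. Add a vertex to $T$ that closes such a path into a cycle, directing its other arcs arbitrarily. The result is an $r$-mixer $S$ of order $r$. Taking $X_1=S$ and all other $X_i=R_3$ in Lemma \ref{Chain} gives an $r$-link $T_1$ of order $5r-6$ that contains $T$. Let $T_2$ be an $r$-link of order $4r-3$. Since $n\geq13r-12$, there is an $r$-link $T_3$ of order $n-(9r-9)\geq4r-3$. Now apply Lemma \ref{Cycle}.
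\end{proof}

\section{Proof of Theorem \ref{Main} for Vertex Transitive Tournaments}\label{Transitive}

For item (3) we use a longer cycle, and we ask only that the corner be nilpotent. The next lemma is the usual construction of a paraunitary matrix polynomial from an orthogonal realization \cite{V}.

\begin{lemma}\label{Feedback}
Let the matrix $W$ in \eqref{Ext} be orthogonal with $D^r=O$, and let $P$ be a permutation matrix. Then
\[
U=I\otimes A+\sum_{j=1}^rP^j\otimes BD^{j-1}C
\]
is orthogonal.
\end{lemma}

\begin{proof}
The matrix
\[
\widehat W=\begin{bmatrix}I\otimes A&P\otimes B\\ I\otimes C&P\otimes D\end{bmatrix}
\]
is orthogonal. Given a vector $x$, put $z=\sum_{j=0}^{r-1}(P^j\otimes D^jC)x$. Then $\widehat W$ sends $(x,z)$ to $(Ux,z)$, so $\|Ux\|=\|x\|$.
\end{proof}

\begin{proof}[Proof of item (3) of Theorem \ref{Main}]
Let $h=(r-1)/2\geq2$ and $\zeta=e^{2\pi i/r}$. Choose nonzero weights $a_1,\ldots,a_h$ with sum zero such that
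\[
\sum_{j=1}^ha_j\zeta^{pj}=\rho_pe^{i\gamma_p}\qquad\text{has}\qquad 0<\rho_p<1\qquad(1\leq p\leq h).
\]
This is possible because none of these linear forms vanishes at $(1,-1,0,\ldots,0)$, and the weights may be scaled down. Let $A$ be the circulant matrix with weight $a_j$ on the arcs $k\to k+j$ of $R_r$.

For any phases $\phi_1,\ldots,\phi_h$, we have a singular value decomposition $A=\sum_{l=0}^{r-1}s_lu_lv_l^T$ as follows. Take $s_0=0$, and let $u_0=v_0$ be a constant unit vector. For $1\leq p\leq h$, take $s_{2p-1}=s_{2p}=\rho_p$ and
\[
v_{2p-1}(k)=\sqrt{2/r}\,\cos(2\pi pk/r+\phi_p),\qquad v_{2p}(k)=\sqrt{2/r}\,\sin(2\pi pk/r+\phi_p).
\]
Define $u_{2p-1}$ and $u_{2p}$ in the same way, with $\phi_p+\gamma_p$ in place of $\phi_p$.

Put $c_l=\sqrt{1-s_l^2}$, $v_r=v_0$ and $c_r=1$. Form the extension in Lemma \ref{Dilation}, and shift its last $r$ rows cyclically. The columns of $B$ are then $c_0u_0,\ldots,c_{r-1}u_{r-1}$, and the rows of $C$ are $c_1v_1^T,\ldots,c_rv_r^T$. The only nonzero entries of $D$ are $-s_1,\ldots,-s_{r-1}$, on the superdiagonal. Hence $D^r=O$, and for $1\leq j\leq r$,
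\begin{equation}\label{Blocks}
BD^{j-1}C=(-1)^{j-1}\sum_{l=0}^{r-j}c_lc_{l+j}\,s_{l+1}\cdots s_{l+j-1}\;u_lv_{l+j}^T.
\end{equation}
All coefficients in this sum are nonzero and do not depend on the phases.

For $j=r$, the matrix \eqref{Blocks} is a nonzero multiple of $u_0v_0^T$, so it is nowhere zero. For $j<r$, fix an entry and view it as a function of the phases. Adding $\pi$ to every phase negates the terms with $l=0$ and $l=r-j$ and fixes all other terms. These two terms are nonzero sinusoids in $\phi_{\lceil j/2\rceil}$ and $\phi_{\lceil(r-j)/2\rceil}$, respectively. The two variables are different, since otherwise $\{j,r-j\}=\{2p-1,2p\}$ for some $p$ and $r\equiv3\pmod4$. So the entry is not identically zero.

The entries are analytic in the phases, so some choice of phases makes all $r$ matrices \eqref{Blocks} nowhere zero. Apply Lemma \ref{Feedback}, with $P$ the permutation matrix of a cycle of length $2r+1$. The resulting orthogonal matrix has digraph $R_{2r+1}[R_r]$.
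\end{proof}

\section{Further Observations and Related Problems}

Item (2) of Theorem \ref{Main} shows that no tournament is forbidden as a subtournament of an orthogonal tournament. It also shows that the examples are numerous.

\begin{corollary}
There are at least $2^{n^2/338-O(n\log n)}$ pairwise nonisomorphic orthogonal tournaments of order $n$.
\end{corollary}

\begin{proof}
Let $t=\lfloor(n-1)/13\rfloor$. For large $n$, each of the $2^{\binom t2}$ labeled tournaments of order $t$ embeds in an orthogonal tournament of order $n$. At most $n^t$ of them embed in any one tournament of order $n$.
\end{proof}

By Theorem \ref{Main} and \cite[Theorem 4.1]{LRSS}, existence is now decided for all but ten orders.

\begin{problem}
For which $n$ with $11\leq n\leq20$ is there an orthogonal tournament of order $n$?
\end{problem}

Lemma \ref{Cycle} suggests one place to look. A $1$-link $T$ of order $m$ gives the orthogonal tournament $\Delta(T,\bullet,\bullet)$ of order $m+2$, but our constructions of nontrivial links all have $r\geq3$.

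\begin{problem}
Is there a $1$-link with more than one vertex?
\end{problem}

Every tournament constructed here is obtained by substituting smaller tournaments into a circulant tournament, and the low rank of the blocks between the parts is essential to the proofs.

\begin{problem}
Is the $3$-cycle the only orthogonal tournament that cannot be obtained by a nontrivial substitution? In particular, is any larger Paley tournament orthogonal?
\end{problem}

\end{document}
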